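\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{st}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[The theta divisor of $SU_C(2)$ in every characteristic]{The theta divisor of $SU_C(2)$ is very ample if $C$ is not hyperelliptic, except for vanishing theta-nulls in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{0. Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge0$ and a smooth connected projective curve $C$ over $k$ of genus $g\ge3$. We study the moduli space
\[X=SU_C(2)\tag{0.1}\]
of semistable rank 2 bundles with trivial determinant. A twist identifies it with the moduli space for any fixed determinant of even degree. The ample generator $\cL$ of $\Pic X$, called the generalized theta divisor, defines a morphism
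\[\theta:X\longrightarrow \mathbf PH^0(\cL)^*=\mathbf P^{2^g-1}.\tag{0.2}\]
We decide, for every curve and every characteristic, whether $\theta$ is an embedding. When $p=2$, a \emph{vanishing theta-null} will mean a theta characteristic $\kappa$ with $h^0(\kappa)\ge2$.

\begin{st}{(0.3) THEOREM}
Let $C$ be non-hyperelliptic.

(1) $\theta$ is injective.

(2) If $p\ne2$, then $d\theta_x$ is injective for every $x\in X$. If $p=2$, the same holds for every $x$ other than the finitely many points $[a\oplus a]$, $a^2\cong\cO_C$.

(3) If $p=2$ and $x=[a\oplus a]$, then $\dim T_xX=2^g-1$, and $d\theta_x$ is injective if and only if $C$ has no vanishing theta-null.
\end{st}

Adding the hyperelliptic case (8.1), we get the complete answer.

\begin{st}{(0.4) COROLLARY}
Let $C$ be any curve of genus $g\ge3$. For $p\neq2$, $\cL$ is very ample if and only if $C$ is not hyperelliptic. For $p=2$, $\cL$ is very ample if and only if $C$ has no vanishing theta-null.
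\end{st}

In characteristic 2 there are non-hyperelliptic curves with a vanishing theta-null in every genus $g\ge4$, see (8.2). For them $\theta$ is injective, embeds the stable locus, and is not an embedding.

Over $\mathbf C$ the problem was solved in several steps. Narasimhan and Ramanan treated genus 3 [NR]. Beauville showed that $\theta$ is birational onto its image exactly when $C$ is not hyperelliptic [B], and Laszlo that it is an embedding for general $C$ [L1]. The results closest to ours are the following.

\begin{st}{(0.5)}
Let $k=\mathbf C$ and let $C$ be non-hyperelliptic.

(i) {\rm(Brivio--Verra [BV])} $\theta$ is injective, and $d\theta$ is injective at the stable points.

(ii) {\rm(van Geemen--Izadi [vGI])} $d\theta$ is injective at the remaining points too.
\end{st}

So for $p=0$ only our proof is new. Spreading out (0.5) gives information for unspecified large $p$, depending on $g$. We know of no earlier result covering all genera in a given positive characteristic. In genus 2 the map $\theta$ is an isomorphism; for $p=2$ see Laszlo and Pauly [LP, \S5].

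We work with the usual geometric description of $\theta$. Let $\Theta\subset\Pic^{g-1}(C)$ be the canonical theta divisor. Then $\theta$ sends $[E]$ to the divisor
\[\Theta_E=\{M\in\Pic^{g-1}(C)\ :\ h^0(E\otimes M)>0\}\in|2\Theta|.\tag{0.6}\]

Our starting point is a construction of [BV]. The restriction of $\Theta_E$ to a surface $\{N(-x-y)\}$, $\deg N=g+1$, amounts to a quadric of rank at most 6, and this quadric determines $E$ up to one alternative. Section 2 checks this in all characteristics. In [BV] the alternative is excluded by a rigidity argument, which rests on Beauville's theorem and on a classification of Lange and Narasimhan, both proved over $\mathbf C$. We argue differently. If the alternative persisted for all $N$, then $\Theta_E$ would be cut out by the determinant of a $2\times2$ matrix of sections of a principal polarization. Such a determinant is a square, while $\Theta_E$ is reduced (section 3). This leaves only bundles with infinitely many subbundles of degree $-1$, which are handled directly in section 4. At the split bundles we restrict theta divisors to the curves $P-C$, where $P$ is a pencil of degree $g$ (sections 5 and 6). The exception in characteristic 2 comes from the action of infinitesimal translations of the Jacobian (section 7). The results (0.5) are not used.

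\medskip\noindent\emph{Notation.} Tensor products with line bundles are written by juxtaposition, and sums of subsets of $\Pic(C)$ additively.

\noindent $K$ is the canonical bundle, $J=\Pic^0(C)$ and $T=\Pic^{g+1}(C)$.

\noindent $W_n$ and $W^1_n$ are the loci $h^0\ge1$ and $h^0\ge2$ in $\Pic^n(C)$, and $C^{(n)}$ is the symmetric product.

\noindent $\Theta_\kappa=\Theta-\kappa\subset J$ for a theta characteristic $\kappa$.

\noindent $E,E'$ are semistable rank 2 bundles with trivial determinant.

\noindent $j:J\to X$ is the map $a\mapsto[a\oplus a^{-1}]$, and $o=[\cO_C^2]$.

\section*{1. Preliminaries: theta divisors and subbundles}

\noindent\textbf{(1.1)} The following facts hold in every characteristic. Let $U$ be the moduli space of semistable bundles of rank 2 and degree 0. The normal variety $X$ is the scheme-theoretic fibre of $\det:U\to J$. The stack of rank 2 bundles with trivialized determinant is smooth, its non-semistable locus has codimension at least 2, and $\cL$ pulls back to the inverse of the determinant of cohomology [H, \S\S2--3].

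By Raynaud [R], $\Theta_E$ is a divisor for every semistable $E$ of rank 2. We give it its determinantal scheme structure, which is compatible with families. For each $M\in\Pic^{g-1}(C)$ the condition $M\in\Theta_E$ defines a Cartier divisor $\Delta_M$ on $U$. On $X$ it belongs to $|\cL|$ and is the pull-back of a hyperplane under the morphism $X\to|2\Theta|$, $E\mapsto\Theta_E$.

The next statement is due to Beauville [B] for $p=0$. Restriction of level one theta functions to a maximal torus is also the theme of [F].

\begin{st}{(1.2) PROPOSITION}
The map $j^*:H^0(X,\cL)\to H^0(J,\cO(2\Theta_\kappa))$ is an isomorphism, and $E\mapsto\Theta_E$ is the morphism defined by the complete system $|\cL|$.
\end{st}

\begin{proof}
We have $j^*\Delta_\kappa=2\Theta_\kappa$. The map $J\to|2\Theta|$, $a\mapsto(\Theta+a)+(\Theta-a)$, is equivariant for the group scheme $J[2]$. The sections of an ample line bundle form an irreducible representation of its theta group scheme (Mumford; see [S] for arbitrary $p$). So the image spans $|2\Theta|$. Hence the composite
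\[H^0(|2\Theta|,\cO(1))\to H^0(X,\cL)\to H^0(J,\cO(2\Theta_\kappa))\]
is injective. It is bijective because both ends have dimension $2^g$. It remains to show that $j^*s=0$ implies $s=0$.

Take $\nu\in\Pic^g(C)$ and a reduced divisor $x_1+\dots+x_{2g}\in|\nu^2|$. For nonzero linear forms $v_1,\dots,v_{2g}$ on $k^2$ put
\[E_v=\nu\otimes\ker\Big(\cO_C^2\xrightarrow{(v_i)}\bigoplus k_{x_i}\Big).\]
This is an $SL_2$-equivariant family over $(\mathbf P^1)^{2g}$ with trivialized determinant, and its inverse determinant of cohomology is $\cO(1,\dots,1)$. By (1.1), $s$ extends to the whole stack. It therefore gives an $SL_2$-invariant multilinear form in the $v_i$.

Let each $v_i$ be one of the two coordinate forms. If both occur $g$ times, then $[E_v]\in j(J)$ and the form vanishes. Otherwise it vanishes by invariance under the diagonal torus. By multilinearity the form is zero.

Finally, a general $E$ is some $E_v$. Indeed it suffices that $h^0(E^*\nu)=2$ and that the evaluation $\cO_C^2\to E^*\nu$ degenerate on a reduced divisor. These conditions are open, and they hold for $E^*\nu=\cO(D_1)\oplus\cO(D_2)$ with $D_i\in C^{(g)}$ general. Thus $s=0$.
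\end{proof}

We also need some dimension counts, of the kind used in [BV, \S5]. If $Y\subsetneq\Pic^n(C)$ is irreducible and closed, then $\dim(Y\pm C)=\dim Y+1$. Otherwise $Y$ would be invariant under all $\cO(x-y)$, hence under $J$. Put
\[S_d(E)=\{B\in\Pic^d(C):h^0(EB)>0\},\qquad 0\le d\le g-1.\]
The inclusions $S_d(E)+W_{g-1-d}\subset\Theta_E$ and $W_n^1-C\subset W_{n-1}$ give
\[\dim S_d(E)\le d,\qquad \dim W^1_n\le n-2\quad(2\le n\le g).\tag{1.3}\]
We recall the proof of Martens' theorem, to show that it does not depend on $p$.

\begin{st}{(1.4) LEMMA}
If $C$ is not hyperelliptic, $\dim W_n^1\le n-3$ for $2\le n\le g-1$. In particular $K(-G)$ is a base point free pencil for general $G\in C^{(g-2)}$.
\end{st}

\begin{proof}
Each element of $W^1_n$ is $A(D)$, with $D$ effective and $A$ base point free of degree $m\ge3$ with $h^0(A)=2$. It suffices to bound the dimension of the family of such $A$ by $m-3$. By the base point free pencil trick, the tangent space to $W^1_m$ at $A$ has dimension $h^0(A^2)-3$. By Clifford's theorem and Riemann--Roch, $h^0(A^2)\le m$ except for the finitely many $A$ with $A^2\cong K$. For the last assertion, $W^1_{g-1}+C$ has smaller dimension than $W^1_g=K-W_{g-2}$.
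\end{proof}

Let $E$ be stable and $N\in T$. A \emph{pencil in $EN$} is an invertible subsheaf $A\subset EN$ with $h^0(A)\ge2$. Its degree $n$ satisfies $2\le n\le g$, and $N\in W_n^1+S_{g+1-n}(E)$. Using Serre duality, (1.3) and (1.4), we obtain:

\begin{st}{(1.5) COROLLARY}
(1) For a fixed $x\in C$, the locus of $N\in T$ with $h^1(EN(-x))>0$ has codimension at least 2. For general $N$, the bundle $EN$ is globally generated and $h^0(EN)=4$.

(2) If $E$ is stable, $EN$ contains no pencil for general $N$.

(3) If $E$ is stable and $C$ is not hyperelliptic, the $N$ for which $EN$ contains a pencil of degree at most $g-1$ form a set of codimension at least 2.
\end{st}

\section*{2. The quadric of a bundle and linked bundles}

This section is a characteristic-free version of material from [BV, \S\S1, 3, 4]. Given $E$, take $N\in T$ general and put
\[V=H^0(EN),\qquad H=H^0(N^2),\qquad d_N:\wedge^2V\to H,\]
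where $d_N$ is the determinant map. Let $Q$ be the Pl\"ucker quadratic form on $\wedge^2V^*$. Its polar form is the wedge product, which is nondegenerate for all $p$. The quadratic form
\[q(E,N)=Q\circ d_N^*\]
on $H^*$ is defined up to a scalar and vanishes on $C\subset\mathbf PH^*$. The map $d_N^*$ sends $C$ to the Grassmannian $\{Q=0\}$ by the classifying map of the quotient $V\otimes\cO_C\to EN$. All this applies equally to a deformation of $E$ over $k[\varepsilon]$ with trivial determinant.

\begin{st}{(2.1) LEMMA}
The divisor $\Theta_E$ determines $q(E,N)$ up to a unit, both over $k$ and over $k[\varepsilon]$.
\end{st}

\begin{proof}
View the polar form $b$ of $q(E,N)$ as a section of $N^2\boxtimes N^2$ on $C\times C$. It is the determinant of the composite
\[V\to H^0(EN|_{x+y})\to (EN)_x\oplus(EN)_y.\]
The determinant of the first arrow defines the pull-back of $\Theta_E$ under $(x,y)\mapsto N(-x-y)$, which is a divisor as $N$ is general. That of the second defines twice the diagonal. So $\Theta_E$ determines $b$ up to a unit, which suffices if $p\ne2$.

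If $p=2$, two quadratic forms with the same polar form differ by $\sum c_ih_i^2$, where $(h_i)$ is a basis of $H$. The $h_i^2$ are independent in $H^0(N^4)$. So two such forms which vanish on $C$ are equal.
\end{proof}

The \emph{vertex} of a quadratic form is the set of its zeros in the kernel of its polar form. The \emph{rank} is the codimension of the vertex.

\begin{st}{(2.2) LEMMA}
If $E$ is stable, $q(E,N)$ has vertex $\ker d_N^*$ and rank 5 or 6. If $E=a\oplus a^{-1}$, it has rank at most 4.
\end{st}

\begin{proof}
Let $E$ be stable. A nonzero decomposable tensor in $\ker d_N$ would give a pencil in $EN$. Every plane in $\wedge^2V$ contains such a tensor. By (1.5), the image of $d_N^*$ is therefore either $\wedge^2V^*$ or a hyperplane $e^\perp$ with $Q(e)\ne0$. In both cases the restriction of $Q$ to it has zero vertex. In the split case $d_N$ kills $\wedge^2H^0(aN)$ and $\wedge^2H^0(a^{-1}N)$.
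\end{proof}

\begin{st}{(2.3) COROLLARY}
If $E$ is stable, then $\Theta_E\notin\theta(j(J))$, and $\Theta_E$ is reduced.
\end{st}

\begin{proof}
The first claim follows from the two lemmas. Suppose $\Theta_E=2Y+Y'$ with $Y>0$ and $Y'\ge0$. Then the class $[\Theta]-[Y]=[Y']/2$ is nef. A nef class on an abelian variety is pulled back from an ample class on a quotient, so it contains a divisor $Y''\geq 0$. Now $Y+Y''$ is a translate of the integral divisor $\Theta$. Hence $Y''=Y'=0$ and $\Theta_E=2(\Theta+a)$. Since $\Theta_E\in|2\Theta|$, we have $a^2\cong\cO_C$. This contradicts the first claim.
\end{proof}

\begin{st}{(2.4) DEFINITION}
Two stable bundles $E,E'$, possibly isomorphic, are linked if the multiplication map
\[\mu_N:H^0(EN)\otimes H^0(E'N)\to H^0(E\otimes E'\otimes N^2)\]
is not injective for general $N\in T$.
\end{st}

\begin{st}{(2.5) PROPOSITION}
Let $E,E'$ be stable.

(1) If $\Theta_E=\Theta_{E'}$ and $E\not\cong E'$, then $E$ and $E'$ are linked.

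(2) If $d\theta_{[E]}$ is not injective, then $d_N$ is not injective for general $N$. In particular $E$ is linked to itself.
\end{st}

\begin{proof}
We use that $\operatorname{Aut}(\operatorname{Gr}(2,4))=PGL_4\rtimes\mathbf Z/2$ as a group scheme.

(1) By (2.1) and (2.2), after rescaling a Pl\"ucker form, the images of $H^*$ in $\wedge^2V^*$ and $\wedge^2V'^*$ are isometric, compatibly with the maps from $H^*$. Witt's extension theorem holds for all $p$ when the ambient polar form is nondegenerate. It gives an isomorphism of the two Grassmannians which carries one classifying map to the other. As $E\not\cong E'$, this isomorphism is a correlation. So it identifies $V'$ with $V^*$, and $E'N$ with the dual of $\ker(V\otimes\cO_C\to EN)$. The identity of $V$ is then a nonzero element of $\ker\mu_N$.

(2) Let $E_\varepsilon$ be a deformation with trivial determinant and constant theta divisor, and suppose that $f=d_N^*$ is surjective. Trivialize $H^0(E_\varepsilon N)$ and write $f+\varepsilon\delta$ for the deformed map. By (2.1) there is $c\in k$ with $fh\wedge\delta h=c\,Q(fh)$ for all $h\in H^*$. Polarizing, we see that $\delta$ vanishes on $\ker f$. So $\delta=\alpha f$, where $1+\varepsilon\alpha$ preserves the Pl\"ucker quadric. This infinitesimal automorphism comes from $\mathfrak{gl}(V)$, so it preserves the tautological quotient bundle. Hence $E_\varepsilon$ is a trivial deformation.

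For the last assertion, $s\wedge t\mapsto s\otimes t-t\otimes s$ embeds $\ker d_N$ in $\ker\mu_N$.
\end{proof}

\section*{3. Geometry of linked bundles: a line bundle on $\Pic^{g+1}(C)$}

\begin{st}{(3.1) LEMMA}
Let $E,E'$ be stable and $N\in T$. Suppose $\ker\mu_N$ contains a nonzero tensor of rank at most 3. Then either one of $EN$, $E'N$ contains a pencil of degree at most $g-1$, or
\[N\in W^1_g+\big(S_1(E)\cap S_1(E')\big).\]
\end{st}

\begin{proof}
Write the tensor as $\sum_{i=1}^\rho s_i\otimes s'_i$ with $\rho$ minimal. Over $k(C)$, let the $s_i$ and the $s_i'$ span spaces of dimensions $r,r'\ge1$. The relation gives $r+r'\le\rho$.

If $\rho=3$, we may assume $r=1$. Then the $s_i$ generate a pencil $A$ with $h^0(A)\ge3$, and $A(-x)$ is a pencil of degree at most $g-1$.

If $\rho=2$, then $r=r'=1$ and $s_1/s_2=-s_2'/s_1'$. So the two pairs of sections generate isomorphic pencils $A$. If $\deg A=g$, then $NA^{-1}\in S_1(E)\cap S_1(E')$.
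\end{proof}

\begin{st}{(3.2) THEOREM}
If $C$ is not hyperelliptic and $E,E'$ are linked, then $S_1(E)\cap S_1(E')$ is infinite.
\end{st}

\begin{proof}
Choose a Poincar\'e bundle $\mathcal N$ on $C\times T$ whose restrictions $\mathcal N_x$ to $x\times T$ are algebraically trivial. Fix distinct points $u,v\in C$. Let $T^0$ be the open set where
\[h^1(EN(-v))=h^1(E'N(-v))=0.\]
Its complement has codimension at least 2, so line bundles and their sections extend uniquely from $T^0$ to $T$.

On $T^0$ the spaces $V=H^0(EN)$ and $V'=H^0(E'N)$ form rank 4 bundles $\mathcal V$ and $\mathcal V'$. The evaluation $\mathcal V\to (E_u\otimes\mathcal N_u)\oplus(E_v\otimes\mathcal N_v)$ degenerates on the translate $\Theta_E+u+v$. So $\det\mathcal V$, and likewise $\det\mathcal V'$, has numerical class $-2[\Theta]$.

The maps $\mu_N$ form a morphism from $\mathcal V\otimes\mathcal V'$ to a vector bundle, since $h^1(E\otimes E'\otimes N^2)=0$ by stability. Its kernel is nonzero by hypothesis. Take a rank one subsheaf of the kernel and saturate it in $\mathcal V\otimes\mathcal V'$. The result is reflexive, hence a line bundle $\mathcal A^{-1}$. We get a section
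\[\varphi\in H^0(T^0,\mathcal A\otimes\mathcal V\otimes\mathcal V')\]
which vanishes only in codimension at least 2, with $\varphi_N\in\ker\mu_N$ for all $N$.

Suppose $S_1(E)\cap S_1(E')$ is finite. By (3.1), (1.3) and (1.5), $\varphi_N$ has rank 4 outside a set of codimension at least 2. So $\det\varphi$ trivializes $\mathcal A^4\otimes\det\mathcal V\otimes\det\mathcal V'$, and $\mathcal A$ has numerical class $[\Theta]$. Consequently $H^0(T,\mathcal A\otimes\mathcal N_u\otimes\mathcal N_v)$ is spanned by a single section $\vartheta$. Evaluating $\varphi$ at $(u,v)$ gives a $2\times2$ matrix
\[\varphi(u,v)\in E_u\otimes E'_v\otimes H^0(T,\mathcal A\otimes\mathcal N_u\otimes\mathcal N_v),\]
and therefore
\[\det\varphi(u,v)=c\,\vartheta^2,\qquad c\in k.\]

We now compute the zeros of this determinant. Let $N\in T^0$ be a point where $\varphi_N:V'^*\to V$ is invertible. The relation $\mu_N(\varphi_N)=0$ at $v$ says that $\varphi_N$ maps the plane $(E'N)_v^*\subset V'^*$ into the plane $H^0(EN(-v))$, hence onto it. The matrix $\varphi_N(u,v)$ is this isomorphism followed by evaluation at $u$. It is singular exactly when $h^0(EN(-u-v))>0$.

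So $c\ne0$, and $\Theta_E+u+v$ has the same support as $\dv\vartheta$. As $\Theta_E$ is reduced, $\Theta_E+u+v\le\dv\vartheta$. This is impossible, because the classes of these divisors are $2[\Theta]$ and $[\Theta]$.
\end{proof}

\section*{4. Geometry of linked bundles: subbundles of degree $-1$}

If $E$ is stable and $\gamma\in S_1(E)$, a nonzero section of $E\gamma$ vanishes nowhere. So $E$ is an extension
\[0\to\gamma^{-1}\to E_e\to\gamma\to0,\qquad 0\ne e\in H^1(\gamma^{-2}).\tag{4.1}\]
All these extensions are semistable. The next lemma is familiar from Bertram's work [Be].

\begin{st}{(4.2) LEMMA}
The morphism $\mathbf PH^1(\gamma^{-2})\to|2\Theta|$, $e\mapsto\Theta_{E_e}$, is injective.
\end{st}

\begin{proof}
For general $M\in\Pic^{g-1}(C)$, the cohomology of $E_eM$ is computed by the cup product $e:H^0(\gamma M)\to H^1(\gamma^{-1}M)$ between two lines. So $\Delta_M$ pulls back to a hyperplane. The morphism is thus given by linear forms with no common zero.
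\end{proof}

\begin{st}{(4.3) PROPOSITION}
Let $C$ be non-hyperelliptic and let $E$ be stable with $S_1(E)$ infinite. Then $d_N$ is injective for general $N$.
\end{st}

\begin{proof}
Let $\Gamma$ be the normalization of an irreducible curve in $S_1(E)$. Consider the sum maps
\[\Gamma\times C^{(g-1)}\to\Pic^g(C),\qquad \Theta_E\times C\to\Pic^g(C).\]
Both sources are reduced of dimension $g$. Both maps are generically \'etale on each component, because the tangent lines of $C$ span the tangent space of $J$. The first map is not birational, since the Albanese variety of its source has dimension $g(\Gamma)+g>g$. So a general $M\in\Pic^g(C)$ can be written
\[M=\gamma(G)=\gamma'(G'),\qquad \gamma\ne\gamma'\in S_1(E),\quad G,G'\in C^{(g-1)}.\]
Moreover $h^1(EM)=0$. The degeneracy divisor of $H^0(EM)\otimes\cO_C\to EM$ is the fibre of the second map over $M$, so it is reduced.

The subbundles $\gamma^{-1}M$ and $\gamma'^{-1}M$ give a basis $\sigma,\sigma'$ of $H^0(EM)$ with zero divisors $G,G'$. Then $\sigma\wedge\sigma'$ has reduced divisor $G+G'+R$, with $\deg R=2$. In particular $G$ and $G'$ are disjoint. We have $h^0(G)=h^0(G')=1$, and $h^0(R)=1$ because $C$ is not hyperelliptic. All three divisors are special. So for general $x\in C$,
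\[h^0(G+x)=h^0(G'+x)=h^0(R+x)=1.\]

Put $N=M(x)$. As $h^1(EN)=0$, it suffices to prove that $d_N$ is injective for this $N$. Complete $\sigma,\sigma'$ to a basis of $V$ by sections $\tau,\tau'$, which generate $EN$ at $x$. Suppose
\[c\,\tau\wedge\tau'+\sigma\wedge w-\sigma'\wedge w'\in\ker d_N,\qquad w,w'\in V.\]
Evaluation at $x$ gives $c=0$. The section $d_N(\sigma\wedge w)=d_N(\sigma'\wedge w')$ vanishes on $G+G'+x$. Since $N^2(-G-G'-x)=\cO(R+x)$, it equals $\lambda\, d_N(\sigma\wedge\sigma')$ for some $\lambda\in k$. So $w-\lambda\sigma'$ is a section of the subbundle $\cO(G+x)$, hence a multiple of $\sigma$. Likewise $w'\in\langle\sigma,\sigma'\rangle$. Our element of $\ker d_N$ is thus a multiple of $\sigma\wedge\sigma'$, and must be zero.
\end{proof}

\section*{5. The tangent map at a sum of distinct line bundles}

In this section $C$ is not hyperelliptic.

\begin{st}{(5.1) LEMMA}
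For nontrivial $\lambda\in J$, the general divisor of $|K\lambda|=\mathbf P^{g-2}$ is reduced.
\end{st}

\begin{proof}
For all $x$ we have $h^0(K\lambda(-2x))=g-3+h^0(\lambda^{-1}(2x))\le g-2$. If the general value is $g-3$, the non-reduced divisors form a family of dimension at most $g-3$. Otherwise the map defined by $|K\lambda|$ has zero differential, so $p>0$ and the map factors through Frobenius. The non-hyperelliptic Frobenius twist of $C$ then carries a line bundle of degree at most $g-1$ with $g-1$ independent sections. This contradicts Clifford's theorem.
\end{proof}

\begin{st}{(5.2) THEOREM}
If $E=L_1\oplus L_2$ with $L_1\not\cong L_2$, then $d\theta_{[E]}$ is injective.
\end{st}

\begin{proof}
The group $\operatorname{Aut}E$ is a torus, so the \'etale slice theorem applies for all $p$ [BR]. Thus $\widehat\cO_{U,[E]}$ is the ring of invariant functions on the base of an equivariant miniversal deformation. The linear coordinates on this base are
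\[H^0(K)\oplus H^0(K)\oplus A\oplus B,\qquad A=H^0(KL_2L_1^{-1}),\quad B=H^0(KL_1L_2^{-1}),\]
and the torus acts on $A$ and $B$ by opposite characters. So a tangent vector to $U$ is a triple $\xi=(v_1,v_2,w)$, where $v_i\in H^1(\cO_C)$ and $w$ is a bilinear form on $A\times B$. Let $\xi\in\ker d\theta_{[E]}$. It annihilates the local equation of every $\Delta_M$ through $[E]$.

Suppose $h^0(L_1M)=h^0(L_2M)=1$. Let $s_i$ span $H^0(L_iM)$ and let $t_i$ span $H^0(KL_i^{-1}M^{-1})$. Then $\Delta_M$ is defined by the determinant of an equivariant $2\times2$ matrix whose entries vanish at the origin and have linear parts $s_jt_i$. The diagonal entries are invariant, so $\xi$ annihilates their product. Therefore
\[w(s_2t_1,s_1t_2)=0.\tag{5.3}\]

Take $G\in C^{(g-2)}$ general. Up to a scalar there is a unique nonzero $\alpha\in A$ vanishing on $G$. The map $G\mapsto[\alpha]$ has finite fibres, so $\alpha$ is general in $A$. By (5.1), $\dv\alpha=G+D$ with $D=x_1+\dots+x_g$ reduced, and $h^0(D)=1$. By (1.4), $P=K(-G)$ is a base point free pencil.

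For $M=PL_1^{-1}(-x_i)$ we have $L_1M=P(-x_i)$ and $L_2M=\cO(D-x_i)$. Both have $h^0=1$, and $s_2t_1=\alpha$. Write $\beta_i$ for the corresponding $s_1t_2$. We claim that the $\beta_i$ span $B$.

Choose a basis $\sigma_0,\sigma_1$ of $H^0(P)$ with all $\sigma_0(x_i)\ne0$, and put $f=\sigma_1/\sigma_0$. Let $(\omega_i)$ be a basis of $H^0(K)$ with $\omega_i$ vanishing on $D-x_i$. Up to scalars and a common rational factor, $\beta_i=(f-f(x_i))\omega_i$. If $\sum c_i\beta_i=0$, then $f\sum c_i\omega_i$ is regular. So $\sum c_i\omega_i$ lies in $H^0(K(-\dv\sigma_0))\cong H^0(\cO(G))$, which is a line. The $\beta_i$ therefore span a space of dimension at least $g-1=\dim B$, as claimed.

By (5.3), $w(\alpha,\cdot)=0$ for general $\alpha$, so $w=0$. Now take $M$ general subject to $h^0(L_1M)=1$. Then $h^0(L_2M)=0$, and $\Delta_M$ has an invariant equation with linear part $s_1t_1\in H^0(K)$. So $\langle v_1,s_1t_1\rangle=0$. These are the differentials vanishing at $g-1$ general points, and they span $H^0(K)$. Hence $v_1=0$, and likewise $v_2=0$.
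\end{proof}

\section*{6. The tangent map at the trivial bundle: $p\ne2$}

Let $R$ be the ring of invariants of $g$ matrices $Z_1,\dots,Z_g\in M_2$ under simultaneous conjugation. Let $\widehat R$ be its completion at the origin, with maximal ideal $\m$. We use the following result of Procesi [P] and Domokos--Kuzmin--Zubkov [DKZ].

\begin{st}{(6.1)}
The algebra $R$ is generated by the $2^g+g-1$ elements
\[t_i=\tr Z_i,\qquad n_i=\det Z_i,\qquad t_I=\tr(Z_{i_1}\cdots Z_{i_m}),\quad I=\{i_1<\dots<i_m\},\ m\ge2.\]
If $p\ne2$, those with $m\ge4$ can be omitted. If $p=2$, this generating system is minimal.
\end{st}

Fix a general divisor $D=x_1+\dots+x_g$ and local parameters $z_i$ at $x_i$. Make $k^2$ an $\cO_{C,x_i}$-module by letting $z_i$ act as $Z_i$, and put
\[F=\ker\Big(\cO_C^2\to\bigoplus_{i=1}^gk^2\Big),\qquad E_Z=F(D).\]
This defines a deformation of $\cO_C^2$ over the completion of $M_2^g$ at $0$. Its Kodaira--Spencer map is, up to sign, the isomorphism $M_2\otimes H^0(\cO_D(D))\to M_2\otimes H^1(\cO_C)$.

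The description of $U$ near $o$ by matrix invariants is known [L2], [BM]. We need the following explicit form, valid for all $C$ and all $p$.

\begin{st}{(6.2) PROPOSITION}
The family $E_Z$ induces an isomorphism $\widehat\cO_{U,o}\cong\widehat R$. Put $\Lambda=k[[t_i,n_i]]$.

(1) $X$ is defined by $g$ elements of $\Lambda$ whose linear parts in the $t_i,n_i$ are independent.

(2) Every $\xi\in\ker d\theta_o$ annihilates the $t_i$ and the $n_i$.

(3) Let $P\in\Pic^{2g-1}(C)$ be trivialized near the $x_i$, and let $(s_l)$ be a basis of $H^0(P)$. Then $\Delta_{P(-D)}$ is defined by the determinant of the $g\times g$ block matrix $(s_l(Z_i))$.
\end{st}

\begin{proof}
Fix $y\notin D$. Let $\mathcal Q$ be the open subset of the Quot scheme of subsheaves $F\subset\cO_C^2$ of colength $2g$ where $F^*(-y)$ has no cohomology. It parametrizes bundles with this property together with a basis of $H^0(F^*)\cong F^*_y$. So the neighbourhood $U\setminus\Delta_{K(y-D)}$ of $o$ is the good quotient of $\mathcal Q$ by $GL_2$. The degeneracy divisor of $F\to\cO_C^2$ defines a morphism $\pi$ from this neighbourhood to $C^{(2g)}$.

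Identify $\widehat\cO_{C^{(2g)},2D}$ with $\Lambda$ through the equations $z_i^2-t_iz_i+n_i$. After the flat base change to $\Lambda$, the sheaf $\cO_C^2/F$ splits into $g$ summands of length 2. Consider the invariant open set where $k^2$ maps isomorphically onto each summand. There, multiplication by $z_i$ is a matrix $Z_i$ with trace $t_i$ and determinant $n_i$, and these matrices determine $F$.

Thus $\mathcal Q\times_{C^{(2g)}}\operatorname{Spec}\Lambda$ and $M_2^g\times_{\mathbf A^{2g}}\operatorname{Spec}\Lambda$ share an invariant open neighbourhood of the fixed point $Z=0$. Invariants commute with flat base change, and an invariant neighbourhood of a fixed point contains a saturated one. So the two quotients have the same completed local ring.

Statement (1) holds because $\det$ factors through $\pi$ and the smooth map $C^{(2g)}\to\Pic^{2g}(C)$. By Serre duality, $\pi(E)$ is the pull-back of $\Theta_E$ under $x\mapsto K(x-D)$. So near $o$ the map $\pi|_X$ is $\theta$ followed by a linear projection, which gives (2). Statement (3) follows from the cohomology of $0\to FP\to P^{\oplus2}\to\bigoplus k^2\to0$.
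\end{proof}

\begin{st}{(6.3) THEOREM}
If $p\ne2$ and $C$ is not hyperelliptic, then $d\theta_o$ is injective.
\end{st}

\begin{proof}
Let $\xi\in\ker d\theta_o$. It annihilates the ideal $\mathfrak a=\m^2+(t_i,n_i)$. By (6.1), this ideal contains all invariants of order at least 4, and all traces of words of length 3 with a repeated letter. By the polarized Cayley--Hamilton identity, $\tr(Z_iZ_jZ_l)$ is alternating in $i,j,l$ modulo $\mathfrak a$. By symmetry it is enough to show that
\[\tau=\xi(t_{12})\qquad\text{and}\qquad\tau_l=\xi(t_{12l})\quad(l\ge3)\]
vanish.

Let $\omega_1,\dots,\omega_g$ be the basis of $H^0(K)$ with $\omega_m=(\delta_{im}+c_{im}z_i+\cdots)dz_i$ at $x_i$. Let $\omega_0\in H^0(K(x_1+x_2))$ have residues $1,-1$ at $x_1,x_2$ and vanish at $x_3,\dots,x_g$. For general $x\in C$ put $f_m=(\omega_m/\omega_1)(x)$. The forms $s_m=\omega_m-f_m\omega_1$, $m\ne1$, are a basis of $H^0(P)$ for $P=K(x_1+x_2-x)$. Trivialize $P$ by $dz_i/z_i$ for $i=1,2$ and by $dz_i$ otherwise.

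By Cayley--Hamilton, $s(Z_i)=a+bZ_i$, where $a,b\in\Lambda$ have constant terms $s(0),s'(0)$. Replacing $a,b$ by these constants does not change the determinant in (6.2)(3) modulo $\mathfrak a$. With rows $x_1,x_2,x_l$ and columns $s_2,s_0,s_m$ $(l,m\ge3)$, the matrix becomes
\[\begin{pmatrix}-f_2Z_1&1+*Z_1&-f_mZ_1\\ Z_2&-1+*Z_2&0\\ e_lZ_l&*Z_l&\delta_{lm}+*Z_l\end{pmatrix},\qquad e_l=c_{l2}-f_2c_{l1},\]
where the stars are scalars. Deleting the first block row and column leaves an invertible matrix. Its Schur complement is $Y=Y_1+Y_2+\cdots$, with
\[Y_1=Z_2-f_2Z_1,\qquad Y_2=*Z_1Z_2+*Z_2^2+\sum_{l\ge3}f_le_lZ_1Z_l.\]
Modulo $\mathfrak a$ we find
\[\det Y\equiv\det Y_1-\tr(Y_1Y_2)\equiv f_2t_{12}+\sum_{l\ge3}f_le_l\,t_{12l}.\]
The divisor $\Delta_{P(-D)}$ passes through $o$, so $\xi(\det Y)=0$. Letting $x$ vary and multiplying by $\omega_1^2$, we obtain
\[\omega_1\Big(\tau\omega_2+\sum_{l\ge3}c_{l2}\tau_l\omega_l\Big)=\omega_2\sum_{l\ge3}c_{l1}\tau_l\omega_l.\tag{6.4}\]

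We conclude as in Petri's analysis of the canonical ideal. By (1.4), the fixed divisor of the pencil $\langle\omega_1,\omega_2\rangle$ is exactly $G=x_3+\dots+x_g$. By the base point free pencil trick, the pairs of regular differentials with $\omega_1\eta=\omega_2\eta'$ form a space isomorphic to $H^0(\cO(G))=k$. It is spanned by $(\omega_2,\omega_1)$. The sum on the right of (6.4) does not involve $\omega_1$, so both sides vanish. Hence $\tau=0$ and $c_{l1}\tau_l=c_{l2}\tau_l=0$. Since $x_l$ is not a base point of $K(-G)$, we have $(c_{l1},c_{l2})\ne(0,0)$. So $\tau_l=0$.
\end{proof}

\section*{7. The tangent map at the trivial bundle: $p=2$}

In this section $p=2$, and $C$ may be hyperelliptic.

\begin{st}{(7.1) THEOREM}
The space $T_oX$ has dimension $2^g-1$. The map $d\theta_o$ is injective if and only if $C$ has no vanishing theta-null.
\end{st}

The proof needs two lemmas. Let $\m_X$ be the maximal ideal of $X$ at $o$. A vector $v\in H^1(\cO_C)$ defines a line bundle $\lambda_v$ on $C\times\operatorname{Spec}k[\varepsilon]$, whose square is trivial since $p=2$. Tensoring by $\lambda_v$ therefore defines a vector field $\delta_v$ on $U$ which is tangent to $X$. The map $j$ carries the invariant vector field $\partial_v$ of $J$ to $\delta_v$, because $\lambda_v^{-1}\cong\lambda_v$.

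\begin{st}{(7.2) LEMMA}
(1) Each $\delta_v$ vanishes at $o$. In particular $dj_0=0$.

(2) Let $f\in\widehat R$ have order at least 3 on $M_2^g$. Suppose that for every $v$ the class of $\delta_vf$ in $\m_X/\m_X^2$ is a scalar multiple of the class of $f$. Then the class of $f$ is zero.
\end{st}

\begin{proof}
By versality, $\delta_v$ lifts to a formal vector field on $M_2^g$. Its value at $0$ represents $\lambda_v\oplus\lambda_v$. So it is a tuple of scalar matrices $(c_1,\dots,c_g)$, and every $c\in k^g$ occurs. If $h\in R$ is homogeneous of degree $m$, then $\delta_vh$ is the derivative $\partial_ch$ along this tuple, plus terms of degree at least $m$. Since $\partial_ct_i=2c_i=0$, we get $\delta_v\m\subset\m$. This proves (1).

By (6.1) and (6.2)(1), the classes of the $t_I$, $|I|\ge2$, are a basis of $\m_X/(\m_X^2+(t_i,n_i))$. Write $f\equiv\sum_{|I|\ge3}a_It_I$ modulo $\m^2$. Suppose this sum is nonzero, and let $m\ge3$ be the least size of a set $I$ with $a_I\neq0$. In our basis $f$ has no component of degree $m-1$. The component of $\delta_vf$ of that degree is
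\[\sum_{|I|=m}a_I\sum_{i\in I}c_i\,t_{I\setminus\{i\}}.\]
This is nonzero for a suitable coordinate vector $c$, contrary to the hypothesis.
\end{proof}

Let $s_\kappa\in H^0(\cL)$ be an equation of $\Delta_\kappa$. For ordinary curves the $j^*s_\kappa$ form the theta basis of [LP, \S2], where the action of infinitesimal translations on them is also described.

\begin{st}{(7.3) LEMMA}
There are commuting endomorphisms $\rho_v$ of $H^0(\cL)$ such that
\[\delta_v(s/s')=\big(\rho_v(s)s'-s\rho_v(s')\big)/s'^2\tag{7.4}\]
for all sections $s$ and $s'\neq0$. Their common eigenvectors are the multiples of the $s_\kappa$, with $\kappa$ a theta characteristic.
\end{st}

\begin{proof}
Tensoring a bundle by $\lambda_v$ translates its theta divisor by $v$. This translation is an infinitesimal projective transformation of $|2\Theta|$. So there is an endomorphism $\rho_v$ satisfying (7.4), to which we may add any scalar.

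Fix a theta characteristic $\kappa_0$. By (1.2), identify $H^0(\cL)$ with the space of rational functions $f$ on $J$ with $\dv f+2\Theta_{\kappa_0}\ge0$. The derivation $\partial_v$ preserves this space, because it kills squares. Restricting (7.4) to $J$ shows that $(\rho_v-\partial_v)(f)/f$ does not depend on $f$. Multiplication by this rational function preserves a finite-dimensional space, so the function is constant. We may therefore take $\rho_v=\partial_v$, and these operators commute.

A function $f$ is a common eigenvector exactly when $df/f$ is regular on $J$, that is, when all multiplicities of $\dv f$ are even. This means that $\dv f+2\Theta_{\kappa_0}=2Y$ with $Y$ effective. Then $\cO(Y)\otimes\cO(-\Theta_{\kappa_0})$ is a 2-torsion line bundle, so $Y=\Theta_\kappa$ for a theta characteristic $\kappa$. Conversely $j^*\Delta_\kappa=2\Theta_\kappa$ for every $\kappa$.
\end{proof}

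\begin{proof}[Proof of Theorem 7.1]
By (6.1) and (6.2)(1), $\dim\m_X/\m_X^2=2^g-1$. So
\[H^0(\cL)\longrightarrow\cL_o/\m_X^2\cL_o\]
is a map between spaces of dimension $2^g$. The map $d\theta_o$ is injective exactly when it is surjective, that is, when its kernel $\Sigma$ is zero.

Use (7.4) with $s'(o)\ne0$. Together with (7.2)(1), it shows that $\Sigma$ is stable under the $\rho_v$. If $\Sigma\ne0$, it contains a common eigenvector, hence some $s_\kappa$. It remains to show that $s_\kappa\in\Sigma$ if and only if $h^0(\kappa)\ge2$.

If $h^0(\kappa)\le1$, the divisor $\Theta_\kappa$ either misses the origin or is smooth there. So $j^*s_\kappa$ has order at most 2 at the origin. Since $dj_0=0$, the elements of $\m_X^2$ pull back to functions of order at least 4. Hence $s_\kappa\notin\Sigma$.

If $h^0(\kappa)\ge2$, the matrix of (6.2)(3) for $P=\kappa(D)$ has corank $2h^0(\kappa)\ge4$ at $Z=0$. So its determinant $f$ has order at least 4. On $X$ it is a unit times $s_\kappa/s'$. By (7.3) and (7.4), it satisfies the hypothesis of (7.2)(2). Hence $s_\kappa\in\Sigma$.
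\end{proof}

\noindent\textbf{(7.5) REMARK.} If $C$ is ordinary, it has $2^g$ theta characteristics. The $s_\kappa$ have distinct systems of eigenvalues, since there are only finitely many common eigenlines. So they form a basis of $H^0(\cL)$, and $\dim\ker d\theta_o=\dim\Sigma$ is the number of vanishing theta-nulls.

\section*{8. Proof of the main theorem}

\begin{proof}[Proof of Theorem 0.3]
(1) The non-stable points are the $[a\oplus a^{-1}]$, and the divisor $(\Theta+a)+(\Theta-a)$ determines $\{a,a^{-1}\}$. By (2.3), $\theta$ separates these points from the stable ones. Suppose $E\not\cong E'$ are stable with $\Theta_E=\Theta_{E'}$. They are linked by (2.5), so (3.2) gives $\gamma\in S_1(E)\cap S_1(E')$. Both bundles are then extensions (4.1) for the same $\gamma$, which contradicts (4.2).

(2) and (3). Suppose $d\theta$ is not injective at a stable point $[E]$. By (2.5), $d_N$ is not injective for general $N$, and $E$ is linked to itself. By (3.2), $S_1(E)$ is infinite, which contradicts (4.3). The points $[a\oplus a^{-1}]$ with $a^2\not\cong\cO_C$ are covered by (5.2). If $a^2\cong\cO_C$, tensoring by $a$ is an automorphism of $X$ which is compatible with translation on $|2\Theta|$ and sends $o$ to $[a\oplus a]$. So (6.3) and (7.1) finish the proof.
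\end{proof}

For Corollary 0.4 we still need the hyperelliptic case, which is in [B] for $p=0$.

\begin{st}{(8.1) PROPOSITION}
Let $C$ be hyperelliptic, with involution $\iota$. Then $\iota^*$ acts nontrivially on $X$, and the fibres of $\theta$ are its orbits. The map $d\theta$ is not injective at any fixed point, and is injective at all stable points which are not fixed.
\end{st}

\begin{proof}
The involution acts on $\Pic^{g-1}(C)$ by $M\mapsto KM^{-1}$. This preserves $\Theta_E$ by Serre duality, so $\theta\circ\iota^*=\theta$.

Choose $\gamma\in\Pic^1(C)$ with $\iota^*\gamma\not\cong\gamma$. Then $h=\gamma\otimes\iota^*\gamma$ is the hyperelliptic pencil. If $\iota^*E_e\cong E_e$, then $\iota^*\gamma^{-1}$ embeds in $E_e$. So $e$ is killed by multiplication by some nonzero section of $h$. Such $e$ form a cone of dimension at most 3 in the $(g+1)$-dimensional space $H^1(\gamma^{-2})$. The non-stable $E_e$ contain some $\gamma(-x)$ and give a cone of dimension at most 2. So the general $E_e$ is stable and not fixed.

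If $\theta$ were unramified at a fixed point $x$, the diagonal would be open in $X\times_{|2\Theta|}X$ near $(x,x)$. Then $\iota^*$ would be the identity near $x$, which is false.

By (2.5), a general stable $E$ is linked to $\iota^*E$. By semicontinuity, so is every stable $E$. Let $E$ be linked to $E'$, and take $N$ general. By (3.1) and (1.5), $\ker\mu_N$ contains a tensor of rank 4. It identifies $(E'N)^*$ with $\ker(V\otimes\cO_C\to EN)$. So $E$ is linked only to $\iota^*E$. The remaining assertions follow from (2.3), (2.5) and the injectivity of $\theta$ on $j(J)$.
\end{proof}

\begin{proof}[Proof of Corollary 0.4]
A proper injective morphism with injective tangent maps is a closed immersion. So the non-hyperelliptic case follows from (0.3). If $C$ is hyperelliptic, $\cL$ is not very ample by (8.1). Moreover $d\theta_o$ is not injective, so for $p=2$ the curve has a vanishing theta-null by (7.1).
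\end{proof}

\noindent\textbf{(8.2) REMARK.} Both cases of (0.3)(3) occur in every genus $g\ge4$. The general curve in characteristic 2 has no vanishing theta-null [LP, Proposition 3.1]. For the other case, take the closure over $\mathbf Z_2$ of the characteristic zero theta-null divisor in the moduli stack of smooth curves. Its special fibre is not empty, because the hyperelliptic curve $y^2+y=x^{2g+1}$ lies on that divisor and has good reduction at 2. This fibre therefore has dimension $3g-4>2g-1$, so it contains non-hyperelliptic curves. They have a vanishing theta-null by semicontinuity. In genus 4 one can take any smooth intersection of a quadric cone and a cubic surface. For all these curves $X$ is the normalization of $\theta(X)$, and $\theta(X)$ fails to be normal exactly at the images of the points $[a\oplus a]$.

\end{document}
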